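\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\oH}{\overline{H}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oB}{\overline{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}

\title[Stochastic Homogenization of Irreducible Systems]{Stochastic Homogenization and Collapse of Irreducible Systems of Viscous Hamilton-Jacobi Equations}
\author{Claude}
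\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that convex, monotone systems of degenerate viscous Hamilton-Jacobi equations in stationary ergodic media homogenize and collapse to a scalar equation, with no coercivity in the coupling variable. If the Hamiltonians are superlinear in the gradient uniformly in that variable, collapse is equivalent to irreducibility of the coupling. For general convex couplings, including linear coupling with random and vanishing rates, and for Hamiltonians growing at least like $\abs{p}^\gamma$, it suffices that the radius at which the coupling becomes irreducible have a finite moment of order $n/(\gamma-1)$. This exponent is optimal. The effective initial datum is determined by an explicit system of ordinary differential equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\ep\to0$, of monotone systems of $m\geq2$ equations
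\begin{equation}\label{col}
\left\{\begin{array}{ll}
u^\ep_{k,t}-\ep\tr(A_k(\frac x\ep,\omega)D^2u^\ep_k)+H_k(Du^\ep_k,u^\ep,\frac{d_ku^\ep}{\ep},\frac x\ep,\omega)=0&\text{on }\R^n\times(0,\infty),\\[2pt]
u^\ep=u_0&\text{on }\R^n\times\{0\},
\end{array}\right.
\end{equation}
where $d_ku=(u_k-u_j)_{j\neq k}\in\R^{m-1}$. The matrices $A_k\geq0$ and the Hamiltonians $H_k(p,r,s,y,\omega)$ are stationary ergodic. Each $H_k$ is convex in $(p,s)$, nondecreasing in $s$ and superlinear in $p$. Section 2 gives the hypotheses in full.

Fehrman \cite{F} showed that (\ref{col}) homogenizes and collapses, in the sense that all components converge to one deterministic function, provided that
\begin{equation}\label{old}
H_k(p,r,s,y,\omega)\geq C_1\abs p^{\gamma_k}+C_2\max_{j\neq k}(s_j)_+-C_3\quad\text{with }C_1,C_2>0,\ \gamma_k>1.
\end{equation}
This inequality restricts the coupling in two ways. Every component must be coupled to every other one, with uniform strength, at every point. Moreover $H_k$ must be bounded below in $s$, which excludes linear coupling even with constant rates. We remove both restrictions.

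Draw an edge from $k$ to $j$ if, with positive probability, $H_k$ depends on $s_j$. Call the system \emph{irreducible} if this directed graph is strongly connected. Let $\rho(\omega)$ be the smallest radius such that the couplings which exceed a fixed small threshold somewhere in $B_\rho$ already form a strongly connected graph; see (\ref{rho}). We construct a deterministic Hamiltonian $\oH$ and a map $\Phi:\R^m\to\R$ and prove that, almost surely and for every $k$,
\begin{equation}\label{conv}
u^\ep_k\to\overline u\quad\text{locally uniformly on }\R^n\times(0,\infty),
\end{equation}
where
\begin{equation}\label{eff}
\left\{\begin{array}{ll}
\overline u_t+\oH(D\overline u,\overline u)=0&\text{on }\R^n\times(0,\infty),\\
\overline u=\Phi(u_0)&\text{on }\R^n\times\{0\}.
\end{array}\right.
\end{equation}
The range of validity, stated precisely in Propositions \ref{main}, \ref{necessary} and \ref{sharp}, is as follows.
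\begin{enumerate}
\item Suppose that the $H_k$ are superlinear in $p$ uniformly in $s$, as is the case if (\ref{old}) holds with $C_2=0$. Then the system collapses for all initial data if and only if it is irreducible. No moment or mixing condition is needed.
\item For an arbitrary convex coupling, with $H_k(p,0,0,y,\omega)\geq c\abs p^\gamma-C$, the convergence (\ref{conv}) holds if
\begin{equation}\label{moment}
\E\,\rho^{\,n/(\gamma-1)}<\infty.
\end{equation}
\item Condition (\ref{moment}) is optimal for every $n\geq1$ and $\gamma>1$. There is a linearly coupled system with $\PP(\rho>R)\leq CR^{-n/(\gamma-1)}$ whose solutions do not converge, even in probability at a fixed point.
\end{enumerate}
Irreducible systems that are periodic, or have a finite range of dependence, satisfy (\ref{moment}), since $\rho$ is then bounded or has an exponential tail.

For examples, let the $c_{kj}\geq0$ and the $V_k$ be stationary, bounded and Lipschitz. The first case contains the model of neutron transport
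\[
u^\ep_{k,t}-\ep\Delta u^\ep_k+\abs{Du^\ep_k}^2+\sum_{j\neq k}c_{kj}(\tfrac x\ep,\omega)e^{(u^\ep_k-u^\ep_j)/\ep}=V_k(\tfrac x\ep,\omega),
\]
in which the $c_{kj}$ may now vanish on arbitrarily large sets, and some of them identically. Here $\Phi(a)=\min_ka_k$, as in \cite{F}. The second case contains the Bellman system of a randomly switching diffusion,
\[
u^\ep_{k,t}-\ep\Delta u^\ep_k+\abs{Du^\ep_k}^\gamma+\frac1\ep\sum_{j\neq k}c_{kj}(\tfrac x\ep,\omega)(u^\ep_k-u^\ep_j)=V_k(\tfrac x\ep,\omega).
\]
Here $\Phi(a)$ is the common limit, as $\tau\to\infty$, of the components of the solution of
\begin{equation}\label{linode}
\dot a_k+\esssup_\omega\sum_{j\neq k}c_{kj}(0,\omega)(a_k-a_j)=0,\qquad a(0)=a.
\end{equation}
For $m=2$ and $a_1\leq a_2$ this gives
\[
\Phi(a)=\frac{c^+_{21}a_1+c^-_{12}a_2}{c^+_{21}+c^-_{12}},\qquad c^+_{21}=\esssup c_{21},\quad c^-_{12}=\essinf c_{12}.
\]
The initial layer thus depends on the extreme values of the rates, and not on their means or on the diffusion.

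Without (\ref{old}) the differences $d_ku^\ep/\ep$ may be unbounded even for identical initial data, and uniform Lipschitz estimates are lost. Our substitute is an oscillation estimate: all components of a solution stay near a single Lipschitz function, with an error controlled by $\rho$. One step of its proof adapts the doubling argument of Ley and Nguyen \cite{LN}, which compares a solution with a multiple of itself. We then study solutions with conical initial data. Averages of their translates produce subsolutions of the macroscopic system, and a subadditive quantity gives the matching upper bound. The use of convexity to pass to weak limits, and the deduction of convergence in $L^1$ from a one-sided bound, come from Lions and Souganidis \cite{LS2}. The averaging along a ray is in the spirit of Liggett \cite{Li} and Damron and Hanson \cite{DH}. The last step uses the perturbed test function method of Evans \cite{Ev}.

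For scalar convex equations, stochastic homogenization is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} in the first-order case, and to Lions and Souganidis \cite{LS1} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case. Armstrong and Souganidis \cite{AS} and Armstrong and Tran \cite{AT} replaced uniform coercivity in the gradient by moment conditions. Jing and Zhang \cite{JZ} recently treated nonlocal equations.

For periodic systems, Camilli, Ley and Loreti \cite{CLL} proved homogenization in the absence of the singular coupling, and Mitake and Ni \cite{MN} obtained a rate. Mitake and Tran \cite{MT} proved collapse for first-order periodic systems with constant linear coupling, without convexity. They found that the effective datum is a weighted average of the $u_{k,0}$, to which (\ref{linode}) reduces for constant rates. In random media the closest works are \cite{F} and the study by Armstrong and Souganidis \cite{AS1} of a uniformly elliptic system with exponential coupling.

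Section 2 collects the assumptions and standard tools. The oscillation estimate is proved in Section 3. We define $\oH$ in Section 4 and relate it to the solutions with conical data in Section 5. Section 6 treats the initial layer, and Section 7 completes the proof of the main result. Section 8 shows that the assumptions on the coupling are optimal.

\section{Preliminaries}

\subsection{Notation}

We set $\jp x=(1+\abs x^2)^{1/2}$ for $x\in\R^n$ and $\hat r=(r,\ldots,r)$ for $r\in\R$. The spaces $\R^m$ and $\R^{m-1}$ carry the maximum norm and the componentwise order, and $\osc a=\max_ka_k-\min_ka_k$. In $H_k$ the coordinates of $s$ are indexed by $j\neq k$, the corresponding basis vectors are $e_j$, and $\abs{s^-}=\max_j(-s_j)_+$. We write $\gamma'=\gamma/(\gamma-1)$. Constants $C,c>0$ are deterministic and may change between occurrences. The variable $\omega$ is often omitted.

\subsection{The random medium}

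The probability space $(\Omega,\mathcal F,\PP)$ carries a group $(\tau_y)_{y\in\R^n}$ of transformations which is
\begin{equation}\label{group}
\text{jointly measurable, measure-preserving and ergodic.}
\end{equation}
Thus a random variable $f$ with $f\circ\tau_y=f$ almost surely, for each $y$, is almost surely constant.

We use two ergodic theorems. By Wiener's theorem \cite{B}, if $f\in L^\infty(\Omega)$ then, almost surely, $x\mapsto f(\tau_{x/\ep}\omega)$ converges weak-$*$ in $L^\infty(\R^n)$ to $\E f$ as $\ep\to0$. By Kingman's theorem \cite{Ki}, if $\sigma$ preserves $\PP$, $\abs{S_N}\leq CN$ and $S_{N+N'}\leq S_N+S_{N'}\circ\sigma^N$, then $S_N/N$ converges almost surely. The following consequences are well known.

\begin{prop}\label{ergodic}
Assume (\ref{group}).
\begin{enumerate}
\item[(a)] If $\PP(E)>0$ then, almost surely, $\dist(y,\{z:\tau_z\omega\in E\})=o(\abs y)$ as $\abs y\to\infty$.
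\item[(b)] Let $\psi(x,\omega)$ be measurable and $C$-Lipschitz in $x$, with $\psi(0,\omega)=0$ and $\E\psi(x)=p\cdot x$. Suppose that, for each $a$, almost surely $\psi(\cdot+a,\omega)-\psi(a,\omega)=\psi(\cdot,\tau_a\omega)$. Then almost surely $\psi(x)=p\cdot x+o(\abs x)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Wiener's theorem, every ball meets $\{x:\tau_{x/\ep}\omega\in E\}$ for all small $\ep$. Covering the unit sphere by finitely many small balls gives (a). For (b), let $e$ be a coordinate vector. The difference quotient of $\ep\psi(\cdot/\ep)$ with step $\ep e$ equals $\psi(e,\tau_{x/\ep}\omega)$ for almost every $x$, and so converges weakly to $p\cdot e$. Hence every locally uniform limit of $\ep\psi(\cdot/\ep)$ is $p\cdot x$.
\end{proof}

\subsection{The assumptions}

The statements below hold for every $k$ and for all values of the variables that are not restricted. The coefficients are measurable and stationary:
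\begin{equation}\label{stat}
A_k(y+z,\omega)=A_k(y,\tau_z\omega),\qquad H_k(p,r,s,y+z,\omega)=H_k(p,r,s,y,\tau_z\omega).
\end{equation}
The diffusion satisfies
\begin{equation}\label{sigma}
A_k=\Sigma_k\Sigma_k^t\quad\text{with}\quad\norm{\Sigma_k(\cdot,\omega)}_{W^{1,\infty}(\R^n)}\leq C.
\end{equation}
We assume that
\begin{equation}\label{convex}
H_k\text{ is convex in }(p,s)\text{ and nondecreasing in each }s_j,
\end{equation}
and that
\begin{equation}\label{mono}
H_k(p,r,s,y)\geq H_k(p,r',s,y)\quad\text{whenever}\quad r_k-r'_k=\max_i(r_i-r'_i)\geq0.
\end{equation}
For each $R$ there is $C_R$ such that, for $\abs r,\abs{r'},\abs s,\abs{s'}\leq R$,
\begin{equation}\label{lip}
\begin{gathered}
\abs{H_k(p,r,s,y)}\leq C_R\quad\text{if }\abs p\leq R,\\
\abs{H_k(p,r,s,y)-H_k(p,r',s',y')}\leq C_R\big(\abs{r-r'}+\abs{s-s'}+(1+\abs p)\abs{y-y'}\big)\quad\text{for all }p.
\end{gathered}
\end{equation}
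There is a convex $\Theta:[0,\infty)\to[0,\infty)$, with $\Theta(0)=0$ and $\Theta(t)/t\to\infty$, such that
\begin{equation}\label{coercive}
H_k(p,0,0,y)\geq\Theta(\abs p)-C.
\end{equation}
We write $\Theta^*(a)=\sup_{t\geq0}(at-\Theta(t))$.

Two stronger bounds, neither of which is assumed in general, single out special classes. The first is
\begin{equation}\label{below}
H_k(p,r,s,y)\geq\Theta(\abs p)-C_R\quad\text{for }\abs r\leq R,
\end{equation}
and the second, which corresponds to (\ref{old}), is
\begin{equation}\label{full}
H_k(p,r,s,y)\geq\Theta(\abs p)+c_R\max_j(s_j)_+-C_R\quad\text{for }\abs r\leq R,\text{ with }c_R>0.
\end{equation}
When (\ref{full}) fails, $s$ ranges over an unbounded set, and we need the Lipschitz constant in $r$ to be uniform there. So we assume that
\begin{equation}\label{rlip}
\text{either (\ref{full}) holds, or }\ \abs{H_k(p,r,s,y)-H_k(p,r',s,y)}\leq C_R\abs{r-r'}\ \text{ for }\abs r,\abs{r'}\leq R\text{ and all }s.
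\end{equation}
Our standing assumption is
\begin{equation}\label{steady}
\text{(\ref{group})--(\ref{coercive}) and (\ref{rlip})}.
\end{equation}
Convexity in $p$ and in $s$ are listed separately in \cite{F}, but the proofs there take convex combinations of subsolutions and so use joint convexity. With this reading the hypotheses of \cite{F} imply (\ref{steady}) and (\ref{full}), with $\Theta(t)=t^\gamma$ and $1<\gamma<\min_k\gamma_k$.

By (\ref{convex}) and (\ref{lip}), the convex function $t\mapsto H_k(p,r,\hat t,y)$ has bounded slope for $t\leq0$. Therefore, for $\abs r\leq R$,
\begin{equation}\label{lower}
H_k(p,r,s,y)\geq\Theta(\abs p)-C_R-\Lambda\abs{s^-},
\end{equation}
where $\Lambda=\Lambda(R)\geq0$, and $\Lambda=0$ under (\ref{below}).

We now describe the coupling. A pair $(k,j)$ is an \emph{edge} if $t\mapsto H_k(0,0,te_j,0,\omega)$ is nonconstant with positive probability. The system is \emph{irreducible} if the edges form a strongly connected graph on $\{1,\ldots,m\}$. A finite convex function that is bounded on one line is constant on all parallel lines. Hence, by (\ref{rlip}), if $(k,j)$ is not an edge then $H_k$ is almost surely independent of $s_j$.

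Given $\ell\geq1$, call $y$ a \emph{$(k,j)$-site} if $H_k(0,0,\ell e_j,y)>H_k(0,0,0,y)+1$. For linear coupling this says that $c_{kj}(y)>1/\ell$. Define
\begin{equation}\label{rho}
\rho(y,\omega)=\inf\{R\geq1:\text{the pairs with a site in }B_R(y)\text{ form a strongly connected graph}\}.
\end{equation}
This function is stationary, $1$-Lipschitz if finite, and nonincreasing in $\ell$. Consider the condition that, almost surely,
\begin{equation}\label{growth}
\Theta^*(K\rho(y,\omega))=o(\abs y)\quad\text{as }\abs y\to\infty,\text{ for every }K>0.
\end{equation}
Our hypothesis on the coupling is that
\begin{equation}\label{irr}
\text{the system is irreducible, and either (\ref{below}) holds or (\ref{growth}) holds for some }\ell.
\end{equation}

\begin{prop}\label{radius}
Assume (\ref{steady}). If the system is irreducible and $\ell$ is large then, almost surely, $\rho$ is finite and $\rho(y)=o(\abs y)$. If $\Theta(t)=ct^\gamma$ and $\E\rho(0)^{n/(\gamma-1)}<\infty$ for some $\ell$, then (\ref{irr}) holds.
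\end{prop}

\begin{proof}
A nonconstant, nondecreasing convex function tends to $+\infty$. So, for large $\ell$ and each edge $(k,j)$, the origin is a $(k,j)$-site with positive probability. Proposition \ref{ergodic}(a) gives the first claim.

For the second, finiteness of $\rho$ implies irreducibility. Let $\alpha=n/(\gamma-1)$, $\delta\in(0,1)$ and $R_i=\delta2^{i/\gamma'}$. The ball $B_{2^i}$ is covered by $C_\delta R_i^\alpha$ balls of radius $R_i$. Hence
\[
\sum_i\PP\big(\sup_{B_{2^i}}\rho>2R_i\big)\leq C_\delta\sum_iR_i^\alpha\,\PP(\rho(0)>R_i)\leq C_\delta\,\E\rho(0)^\alpha.
\]
The Borel-Cantelli lemma gives $\rho(y)^{\gamma'}=o(\abs y)$, which is (\ref{growth}).
\end{proof}

From now on $\ell$ is fixed and large. Under (\ref{full}) we take it so large that $\rho\equiv1$.

\subsection{Viscosity solutions}

Differential inequalities are meant in the viscosity sense \cite{CIL,IK}. For $r\in\R$ we write
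\[
F^r_k[v]=-\tr(A_k(y)D^2v_k)+H_k(Dv_k,\hat r,d_kv,y).
\]
We use the theorem on sums \cite[Theorems 3.2 and 8.3]{CIL} in the following form. Suppose that $u(x)-v(y)-\varphi(x-y)$ has a local maximum at $(x,y)$, with $\varphi$ smooth near $x-y$. Then there are $(D\varphi,X)\in\overline J^{2,+}u(x)$ and $(D\varphi,Y)\in\overline J^{2,-}v(y)$ which, by (\ref{sigma}), satisfy
\begin{equation}\label{sums}
\tr(A_k(x)X)-\tr(A_k(y)Y)\leq C\abs{D^2\varphi(x-y)}\,\abs{x-y}^2.
\end{equation}

\begin{prop}\label{comparison}
Assume (\ref{steady}). Let $O\subset\R^n$ be open with compact, possibly empty, boundary. Let $u$ and $v$ be a bounded subsolution and a bounded supersolution of the equations in (\ref{col}) on $O\times(t_1,t_2)$, with $u\leq v$ on the parabolic boundary. If $O$ is unbounded, assume that a uniformly continuous function lies between $u(\cdot,t_1)$ and $v(\cdot,t_1)$. Then $u\leq v$.

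For the system $U_{k,t}+F^r_k[U]=0$, boundedness may be replaced by the boundedness of all $u_k-\phi$ and $v_k-\phi$ for one Lipschitz function $\phi(x)$.
\end{prop}

\begin{proof}
Suppose not. For small $\sigma>0$, maximize over $(k,x,y,t)$ the function
\[
u_k(x,t)-v_k(y,t)-\frac{\abs{x-y}^2}{2\theta}-\beta\jp x-\frac\sigma{t_2-t}.
\]
As $\beta\to0$ and then $\theta\to0$, the maximum stays above a positive constant, $\abs{x-y}^2/\theta\to0$, and the maximum is not attained on the parabolic boundary. Since $k$ is a maximizing index, $d_ku(x,t)\geq d_kv(y,t)$. By (\ref{convex}) and (\ref{mono}) we may therefore replace $(u,d_ku)(x,t)$ by $(v,d_kv)(y,t)$ in the inequality for $u_k$. Subtracting the inequality for $v_k$ and using (\ref{lip}) and (\ref{sums}), we get
\[
\sigma(t_2-t_1)^{-2}\leq C\abs{x-y}^2/\theta+C\abs{x-y}+o(1),
\]
where $o(1)\to0$ as $\beta\to0$ for fixed $\theta$. This is impossible.
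\end{proof}

\begin{prop}\label{combination}
Assume (\ref{steady}). Let $u,v$ be locally bounded and upper semicontinuous, with $F^r_k[u]\leq\mu$ and $F^r_k[v]\leq\nu$ for all $k$. Then $F^r_k[\lambda u+(1-\lambda)v]\leq\lambda\mu+(1-\lambda)\nu$ for $\lambda\in(0,1)$. Likewise, the subsolutions of $U_{k,t}+F^r_k[U]=0$ form a convex set.
\end{prop}

\begin{proof}
Let $\lambda u_k+(1-\lambda)v_k-\phi$ have a strict local maximum at $x_0$. Near $(x_0,x_0)$ maximize
\[
\lambda u_k(x)+(1-\lambda)v_k(y)-\phi(x)-\abs{x-y}^2/(2\theta).
\]
As $\theta\to0$ we have $x,y\to x_0$, $\abs{x-y}^2/\theta\to0$, $u_k(x)\to u_k(x_0)$ and $v_k(y)\to v_k(x_0)$. Add the two inequalities with weights $\lambda$ and $1-\lambda$, and use (\ref{sums}). Moving the second Hamiltonian from $y$ to $x$ costs $C(\abs{x-y}+\abs{x-y}^2/\theta)$. Since $\liminf d_ku(x)\geq d_ku(x_0)$, and similarly for $v$, the claim follows from (\ref{convex}). In the parabolic case treat $t$ as one more space variable.
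\end{proof}

We also use the following standard facts. Componentwise maxima and upper half-relaxed limits of subsolutions are subsolutions. If $U_{k,t}+F^r_k[U]\leq0$ and $U_{k,t}\geq-f_k$, with $f_k$ continuous, then $F^r_k[U(\cdot,t)]\leq f_k(\cdot,t)$ for each $t$, and similarly for supersolutions; one penalizes the time variable. For $u_0\in\BUC(\R^n;\R^m)$, Perron's method \cite{IK} and Proposition \ref{comparison} give a unique continuous solution of (\ref{col}) that is bounded on bounded time intervals, and
\begin{equation}\label{bound}
\abs{u^\ep}\leq\norm{u_0}_\infty+Ct.
\end{equation}
By stability and uniqueness, solutions depend continuously on the coefficients, and hence measurably on $\omega$.

\section{The Oscillation Estimate}

Fix a smooth probability density $\zeta$ supported in $B_1$. Given $K_0>0$ and $v:\R^n\to\R^m$, let
\begin{equation}\label{envelope}
M(y)=\sup_{x,k}\big(v_k(x)-K_0\abs{x-y}\big),\qquad\Psi=\zeta*M+K_0.
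\end{equation}
The next proposition shows that every component of a solution stays near the $K_0$-Lipschitz function $\Psi$.

\begin{prop}\label{oscillation}
Assume (\ref{steady}) and (\ref{irr}). For $R,\mu\geq1$ there are constants $K_0$ and $C$ with the following property. Let $\abs r\leq R$ and $\rho(0,\omega)<\infty$. Let $v$ be continuous, with $-\mu\leq F^r_k[v]\leq\mu$ on $\R^n$ for all $k$, and suppose that all $v_k$ are at bounded distance from one $\mu$-Lipschitz function. Then
\begin{equation}\label{osc}
0\leq\Psi(y)-v_k(y)\leq\Xi(y):=\sup_{y'}\big(\Gamma(\rho(y'))-\abs{y-y'}\big),
\end{equation}
where $\Gamma(t)=Ct$ if (\ref{below}) holds, and $\Gamma(t)=C(t+\Theta^*(Ct))$ otherwise. Almost surely, $\Xi$ is $1$-Lipschitz and $\Xi(y)=o(\abs y)$. Under (\ref{full}), $\Xi$ is a deterministic constant.
\end{prop}

\begin{proof}
By (\ref{irr}) and Proposition \ref{radius}, $\Gamma(\rho(y))=o(\abs y)$ almost surely, whatever the value of $C$. The assertions about $\Xi$ follow. We prove (\ref{osc}) in five steps.

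\emph{Step 1: normalization.} For $K_0>\mu$ the supremum in (\ref{envelope}) is attained at some $(x,k)$, where $d_kv(x)\geq0$. If $\abs{x-y}>1$, then (\ref{lower}) gives $\Theta(K_0)-CK_0-C\leq\mu$. Fix $K_0$ so large that this is false. Then $\abs{x-y}\leq1$ and $v_k(x)=M(y)+K_0\abs{x-y}\geq M(x)$. Also $M\leq\Psi\leq M+2K_0$, $\abs{D\Psi}\leq K_0$ and $\abs{D^2\Psi}\leq C$. Hence the functions $z_k=v_k-\Psi$ are bounded and nonpositive, and
\begin{equation}\label{top}
\max_k\max_{\oB_1(y)}z_k\geq-2K_0\quad\text{for every }y.
\end{equation}
Since $v_i-v_j=z_i-z_j\geq z_i$, (\ref{lower}) yields, for every $i$,
\begin{equation}\label{sub1}
-\tr(A_iD^2z_i)+\Theta((\abs{Dz_i}-K_0)_+)\leq C+\Lambda\abs{z_i}\quad\text{on }\R^n.
\end{equation}

Let $y_1$ be an $(i,j)$-site. By (\ref{lip}) there is $\eta=\eta(\ell)\in(0,\frac12]$ such that $H_i(0,0,\ell e_j,y)\geq H_i(0,0,0,y)+\frac12$ on $B_{2\eta}(y_1)$. A subgradient of $H_i(\cdot,0,\cdot,y)$ at $(0,\ell e_j)$ is bounded by a constant. Its $s$-entries are nonnegative, and its $s_j$-entry is at least $1/(2\ell)$. Using (\ref{rlip}), or directly (\ref{full}) if that holds, we obtain
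\[
H_i(p,\hat r,s,y)\geq c(s_j)_+-C(1+\abs p+\abs{s^-})\quad\text{for }y\in B_{2\eta}(y_1).
\]
Therefore
\begin{equation}\label{sub2}
-\tr(A_iD^2z_i)+c\abs{z_j}\leq C(1+\abs{Dz_i}+\abs{z_i})\quad\text{on }B_{2\eta}(y_1).
\end{equation}

\emph{Step 2: a deep minimum has unit width.} Fix $y_*$ and put $\phi(y)=\jp{y-y_*}$. Let $(k,y_0)$ minimize $z_k(y)+\phi(y)$ over all indices and points, and let $N=-z_k(y_0)$. We claim that, if $N$ exceeds a constant, then
\begin{equation}\label{wide}
z_k\leq-N/2\quad\text{on }\oB_1(y_0).
\end{equation}
The functions $V_j=z_j+\phi-(z_k+\phi)(y_0)$ are nonnegative. For $N\geq1$ consider
\[
J(x,y)=\frac{z_k(x)}N-V_k(y)-\frac{\abs{x-y}}4-\abs{y-y_0}^2.
\]
Since $z_k=V_k-N+\phi(y_0)-\phi$, we have $J(y,y)\leq-1+\abs{y-y_0}-\abs{y-y_0}^2\leq-\frac34$. If $\sup J\leq-\frac34$, then (\ref{wide}) follows by taking $y=y_0$.

Otherwise $J$ attains its maximum at a point with $x\neq y$. All four terms of $J$ are nonpositive, so at this point
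\[
\abs{z_k(x)}\leq N,\qquad V_k(y)\leq1,\qquad\abs{x-y}\leq3,\qquad\abs{y-y_0}\leq1.
\]
Let $e=(x-y)/(4\abs{x-y})$. By (\ref{sums}) there are $(e,X)\in\overline J^{2,+}(z_k/N)(x)$ and $(e,Y)\in\overline J^{2,-}(V_k+\abs{\cdot-y_0}^2)(y)$ with
\[
\tr(A_k(x)X)-\tr(A_k(y)Y)\leq C\abs{x-y}\leq C.
\]
The corresponding gradient for $v_k$ at $y$ is bounded by a constant, and $d_kv(y)=d_kV(y)\leq\hat1$. So the Hamiltonian at $y$ is at most $C$, and $F^r_k[v]\geq-\mu$ gives $\tr(A_k(y)Y)\leq C$. Thus $\tr(A_k(x)X)\leq C$, and (\ref{sub1}) gives $\Theta((N/4-K_0)_+)\leq CN$. This fails for large $N$, which proves the claim.

\emph{Step 3: propagation within a component.} There is a function $\Gamma_0$, of the same form as $\Gamma$, such that for $t\geq1$ and $a\geq\Gamma_0(t)$,
\begin{equation}\label{spread}
z_i\leq-a\text{ on }\oB_\eta(y_1)\quad\text{implies}\quad z_i\leq-a/2\text{ on }\oB_t(y_1).
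\end{equation}
Indeed, let $b=a/(2t)$. If the implication fails, then $z_i(y)+a-b\abs{y-y_1}$ has a positive maximum. At the maximum point $\abs{y-y_1}>\eta$ and $\abs{z_i}\leq a$, so (\ref{sub1}) gives
\[
\Theta((b-K_0)_+)\leq C+C_*b+2\Lambda tb
\]
for a constant $C_*$. If $\Lambda=0$, this bounds $b$ by a constant. In general, use $\Theta((b-K_0)_+)\geq\alpha(b-K_0)-\Theta^*(\alpha)$ with $\alpha=(C_*+2\Lambda+1)t$. This gives $a/2=tb\leq C+\alpha K_0+\Theta^*(\alpha)$, and (\ref{spread}) follows.

\emph{Step 4: propagation between components.} There are constants $\theta\in(0,1)$ and $a_0$ such that, if $y_1$ is an $(i,j)$-site and $a\geq a_0$, then
\begin{equation}\label{switch}
z_j\leq-a\text{ on }\oB_{2\eta}(y_1)\quad\text{implies}\quad z_i\leq-\theta a\text{ on }\oB_\eta(y_1).
\end{equation}
The function $z_i(y)+2\theta a\big(1-\abs{y-y_1}^2/(4\eta^2)\big)$ is nonpositive on $\partial B_{2\eta}(y_1)$. At a positive interior maximum we would have $\abs{z_i}\leq2\theta a$, and (\ref{sub2}) would give $ca\leq C+C\theta a$. This is false for $\theta$ small and $a_0$ large. So the function is nonpositive on the ball, which gives (\ref{switch}).

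\emph{Step 5: conclusion.} Let $t=\rho(y_0)+1$. Suppose that $N$ is large enough for (\ref{wide}), and that
\[
(\theta/2)^mN/4>\Gamma_0(3t)+a_0+2K_0.
\]
By (\ref{wide}) and (\ref{spread}), $z_k\leq-N/4$ on $\oB_{2t}(y_0)$. Suppose that $z_j\leq-a$ on this ball, with $a\geq(\theta/2)^{m-1}N/4$, and that $B_t(y_0)$ contains an $(i,j)$-site $y_1$. Then (\ref{switch}) and (\ref{spread}) give $z_i\leq-\theta a/2$ on $\oB_{3t}(y_1)\supset\oB_{2t}(y_0)$.

By the definition of $\rho$, every index is reached from $k$ in at most $m-1$ such steps. Hence $z_i<-2K_0$ on $\oB_{2t}(y_0)$ for every $i$, contrary to (\ref{top}). It follows that $N+1\leq\Gamma(\rho(y_0))$ for a suitable $C$. Finally, by the choice of $(k,y_0)$, for every $j$,
\[
-z_j(y_*)\leq N+\phi(y_*)-\phi(y_0)\leq N+1-\abs{y_0-y_*}\leq\Xi(y_*).\qedhere
\]
\end{proof}

\section{The Effective Hamiltonian}

Call $w:\R^n\to\R^m$ \emph{admissible} for $(p,r,\mu)$, in the environment $\omega$, if it is upper semicontinuous and locally bounded and satisfies, for every $k$,
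\begin{equation}\label{macro}
F^r_k[w]\leq\mu\text{ on }\R^n,\qquad w_k(y)=p\cdot y+o(\abs y)\text{ as }\abs y\to\infty.
\end{equation}
When (\ref{full}) holds we also require the $d_kw$ to be bounded. Define
\begin{equation}\label{defH}
\oH(p,r)=\inf\{\mu:\text{for almost every }\omega\text{ some }w\text{ is admissible for }(p,r,\mu)\}.
\end{equation}
No measurability of $w$ in $\omega$ is required.

\begin{prop}\label{properties}
Assume (\ref{steady}). The function $\oH$ is locally bounded, convex in $p$ and nondecreasing in $r$. Moreover $\oH(p,r)\geq\Theta((\abs p-1)_+)-C_R$ for $\abs r\leq R$.
\end{prop}

\begin{proof}
The choice $w_k=p\cdot y$ gives the upper bound. Convexity follows from Proposition \ref{combination}, and monotonicity from (\ref{mono}). If $w$ is admissible, then $w_k(y)-p\cdot y-\jp y$ attains its maximum over $(k,y)$. There $d_kw\geq0$, and (\ref{lower}) gives the lower bound.
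\end{proof}

The following functions are therefore finite and convex in $q$:
\[
\oL(q,r)=\sup_p\big(p\cdot q-\oH(p,r)\big),\qquad\oL_K(q,r)=\max_{\abs p\leq K}\big(p\cdot q-\oH(p,r)\big).
\]

\section{The System with Conical Data}

Fix $K,R\geq1$ and $\abs r\leq R$. Let $U(x,t;y)=U(x,t;y,\omega)$ solve
\begin{equation}\label{cone}
U_{k,t}+F^r_k[U]=0\text{ on }\R^n\times(0,\infty),\qquad U_k(x,0;y)=K\jp{x-y}.
\end{equation}
By Perron's method and Proposition \ref{comparison} there is $C_K\geq K$, depending also on $R$, such that
\begin{equation}\label{conebound}
\abs{U_k(x,t;y)-K\jp{x-y}}\leq C_Kt,
\end{equation}
and $U$ is $C_K$-Lipschitz in $t$ and $K$-Lipschitz in $y$. Uniqueness gives
\begin{equation}\label{conestat}
U(x+z,t;y+z,\omega)=U(x,t;y,\tau_z\omega).
\end{equation}
Proposition \ref{oscillation} applies to $U(\cdot,t;y)$ for $t>0$, with $\mu=C_K$. The resulting function $\Psi(x,t;y)$ satisfies (\ref{conestat}). It is $K_0$-Lipschitz in $x$, $C_K$-Lipschitz in $t$ and $K$-Lipschitz in $y$, and
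\begin{equation}\label{coneosc}
\Psi(x,t;y)-\Xi(x)\leq U_k(x,t;y)\leq\Psi(x,t;y).
\end{equation}

\begin{prop}\label{duality}
Assume (\ref{steady}) and (\ref{irr}). For each $N$,
\[
\lim_{T\to\infty}\E\sup_{\abs q\leq N}\big|T^{-1}\Psi(Tq,T;0)-\oL_K(q,r)\big|=0.
\]
\end{prop}

\begin{proof}
The functions of $q$ in question are equi-Lipschitz and locally uniformly bounded. It is therefore enough to prove, for fixed $q$, that
\begin{equation}\label{two}
\liminf_{T\to\infty}\frac{\Psi(Tq,T;0)}T\geq\oL_K(q,r)\ \text{ almost surely},\qquad\limsup_{T\to\infty}\frac{\E\Psi(Tq,T;0)}T\leq\oL_K(q,r).
\end{equation}

\emph{Step 1: the lower bound.} Let $\abs p<K$ and $\mu>\oH(p,r)$, and let $w$ be admissible for $(p,r,\mu)$. After subtracting a constant we have $w_k\leq K\jp x$. Comparison on large balls, using (\ref{conebound}), gives $w_k(x)-\mu t\leq U_k(x,t;0)$. So the lower limit in (\ref{two}) is at least $p\cdot q-\mu$. Now let $p$ and $\mu$ range over rational values.

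\emph{Step 2: averages of translates.} Let $f(x,t)=\E\Psi(x,t;0)$. Then $\E\Psi(x,t;y)=f(x-y,t)$, so $\abs{Df}\leq K$. For a probability density $\pi\in C_c^\infty(\R^n\times(0,\infty))$ write $[\pi]=\norm{D\pi}_{L^1}+\norm{\pi_t}_{L^1}$. With all integrals taken in $(z,t)$, set
\begin{align*}
W^\pi_k(x)&=\int\big(U_k(x,t;-z)-\Psi(0,t;-z)\big)\pi,&\mu^\pi&=\int\Psi(0,t;-z)\,\pi_t,\\
\psi^\pi(x)&=\int\big(\Psi(x,t;-z)-\Psi(0,t;-z)\big)\pi,&p^\pi&=\int Df\,\pi.
\end{align*}
These quantities are linear in $\pi$. We have $\abs{\mu^\pi}\leq C_K$ and $\abs{p^\pi}\leq K$. The function $\psi^\pi$ is $K_0$-Lipschitz and vanishes at $0$, and
\begin{equation}\label{av1}
\psi^\pi-\Xi\leq W^\pi_k\leq\psi^\pi.
\end{equation}

By Proposition \ref{combination} and approximation by Riemann sums, $(x,h)\mapsto\int U(x,t+h;-z)\pi$ is a subsolution of the equations in (\ref{cone}) for $h$ near $0$. Its derivative in $h$ is continuous, and equals $-\int U(x,t;-z)\pi_t$ at $h=0$. Hence, by (\ref{coneosc}),
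\begin{equation}\label{av2}
F^r_k[W^\pi]\leq\int U_k(x,t;-z)\,\pi_t\leq\mu^\pi+[\pi]\big(K_0\abs x+\Xi(x)\big).
\end{equation}
Next we use (\ref{conestat}), the Lipschitz bounds, and $\norm{\pi(\cdot+a,\cdot)-\pi}_{L^1}\leq\abs a[\pi]$. They give
\begin{equation}\label{av3}
\begin{gathered}
\abs{\psi^\pi(x+a,\omega)-\psi^\pi(a,\omega)-\psi^\pi(x,\tau_a\omega)}\leq K_0\abs x\abs a[\pi],\\
\abs{\mu^\pi(\tau_a\omega)-\mu^\pi(\omega)}\leq(K_0+K)\abs a[\pi],\qquad\abs{\E\psi^\pi(x)-p^\pi\cdot x}\leq K\abs x^2[\pi].
\end{gathered}
\end{equation}

\emph{Step 3: the upper bound.} Let $\kappa$ be the upper limit in (\ref{two}), attained along $T_i\to\infty$. Let $\chi_i$ be the probability density obtained by dilating a fixed density in $C_c^\infty(\R^n\times(0,\infty))$ by the factor $T_i^{1/2}$, and put
\[
\pi_i(z,t)=\frac1{T_i}\int_0^{T_i}\chi_i(z-\sigma q,t-\sigma)\,d\sigma.
\]
Then $[\pi_i]\to0$, and since $f$ is Lipschitz,
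\[
p^{\pi_i}\cdot q-\E\mu^{\pi_i}=\int(q\cdot Df+f_t)\pi_i=\frac1{T_i}\int\big(f(z+T_iq,t+T_i)-f(z,t)\big)\chi_i\longrightarrow\kappa.
\]
Both limits persist if each $\pi_i$ is replaced by a finite convex combination of later terms. By weak compactness and Mazur's lemma, we may therefore assume that $\mu^{\pi_i}\to\mu$ in $L^2(\Omega)$ and that $\psi^{\pi_i}\to\psi$ in $L^2(e^{-\abs x}dx\,d\PP)$. Along a subsequence, $p^{\pi_i}\to p$ and both convergences hold almost surely, the second locally uniformly in $x$.

By (\ref{av3}) and ergodicity, $\mu$ is constant, and so $p\cdot q-\mu=\kappa$. By (\ref{av3}) and Proposition \ref{ergodic}(b), $\psi(x)=p\cdot x+o(\abs x)$ almost surely. Let $w$ be the upper half-relaxed limit of the $W^{\pi_i}$. By (\ref{av1}) and (\ref{av2}), $\psi-\Xi\leq w_k\leq\psi$ and $F^r_k[w]\leq\mu$. Thus $w$ is admissible for $(p,r,\mu)$. Hence $\oH(p,r)\leq\mu$, and since $\abs p\leq K$ we conclude that $\kappa\leq\oL_K(q,r)$.
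\end{proof}

\begin{prop}\label{continuity}
Assume (\ref{steady}) and (\ref{irr}). Then $\oH$ is locally Lipschitz on $\R^n\times\R$.
\end{prop}

\begin{proof}
In the variable $p$ this follows from Proposition \ref{properties}. Let $U$ and $U'$ solve (\ref{cone}) for $r$ and $r'$ in $[-R,R]$. Under (\ref{full}) the $d_kU$ are bounded, by (\ref{coneosc}). So in both cases of (\ref{rlip}), comparison gives $\abs{U-U'}\leq C\abs{r-r'}t$. By Proposition \ref{duality}, $\abs{\oL_K(q,r)-\oL_K(q,r')}\leq C\abs{r-r'}$ for all $q$. It remains to note that $\oH(p,r)=\sup_q(p\cdot q-\oL_K(q,r))$ for $\abs p\leq K$.
\end{proof}

We next make the upper bound almost sure and uniform in the base point.

\begin{prop}\label{upper}
Assume (\ref{steady}) and (\ref{irr}). Fix $(q,r)$. If $K$ is sufficiently large then, almost surely, for every $N$,
\[
\limsup_{T\to\infty}\ \sup_{\abs x\leq NT}\ \max_k\frac{U_k(x,T;x-Tq)}T\leq\oL(q,r).
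\]
\end{prop}

\begin{proof}
Define
\[
S(x,t;y)=\sup_{x',k}\big(U_k(x',t;y)-K\jp{x'-x}\big).
\]
Since $U_k(\cdot,t;y)\leq S(z,t;y)+K\jp{\cdot-z}$, comparison gives $S(x,t+t';y)\leq S(x,t';z)+S(z,t;y)$. Thus $S_T=S(0,T;-Tq)$ satisfies $S_{T+T'}\leq S_T+S_{T'}\circ\tau_{-Tq}$. It is Lipschitz in $T$ and vanishes at $T=0$. By Kingman's theorem, $S_T/T$ converges almost surely.

We show that the limit is at most $\oL(q,r)$. It suffices to bound $S(Tq,T;0)$, which has the same law as $S_T$, in probability. Let $a=\Theta(K/2)-C_R-1$, with $C_R$ as in (\ref{lower}). Take $K$ so large that $a\geq K\abs q+1+\abs{\oH(0,r)}$, and set $B=C_K+a$. On $\{\abs x\geq T\}\times[0,T]$ the function
\[
b(x,t)=K(1+\abs x)-at+BT\exp\Big(-\frac K{2B}\Big(\frac{\abs x}T-1\Big)\Big)
\]
has $\abs{Db}\geq K/2$ and $\abs{D^2b}\leq C/T$. So $\hat b$ is a supersolution for large $T$. By (\ref{conebound}) it dominates $U(\cdot,\cdot;0)$ on the parabolic boundary, and hence everywhere in this region. It follows that there is $N_0$, independent of $T$, such that for $\abs x\geq N_0T$,
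\[
U_k(x,T;0)-K\jp{x-Tq}\leq K+T(K\abs q+1-a)\leq K-T\oH(0,r)\leq K+T\oL(q,r).
\]
For $\abs x\leq N_0T$ we use Proposition \ref{duality} and the fact that $\oL_K\leq\oL$ is $K$-Lipschitz. They give
\[
U_k(x,T;0)\leq T\oL(q,r)+K\abs{x-Tq}+o(T),
\]
where $o(T)/T\to0$ in probability, uniformly in $x$. Hence $\lim S_T/T\leq\oL(q,r)$ almost surely.

Let $\delta>0$. For $C_\delta$ large, the event
\[
E=\{S_T\leq T(\oL(q,r)+\delta)+C_\delta\text{ for all }T\geq0\}
\]
has positive probability. If $\tau_z\omega\in E$, then
\[
U_k(x,T;x-Tq)\leq S(z,T;z-Tq)+2K\jp{x-z}\leq T(\oL(q,r)+\delta)+C_\delta+2K\jp{x-z}.
\]
By Proposition \ref{ergodic}(a), we can choose such a $z$ with $\abs{x-z}=o(T)$, uniformly for $\abs x\leq NT$. Let $\delta\to0$ along a sequence.
\end{proof}

\section{The Initial Layer}

For $s\in\R^{m-1}$ and $\lambda\geq1$ let
\[
h_k(s)=\esssup_\omega H_k(0,0,s,0,\omega),\qquad G^\lambda_k(s)=\frac{h_k(\lambda s)-h_k(0)}\lambda.
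\]
These functions are finite, convex and nondecreasing in $s$, and $G^\lambda_k$ is nondecreasing in $\lambda$. For $a\in\R^m$, let $a^\lambda(\tau)$ solve
\begin{equation}\label{ode}
\dot a^\lambda_k+G^\lambda_k(d_ka^\lambda)=0,\qquad a^\lambda(0)=a,
\end{equation}
and define
\begin{equation}\label{Phi}
\Phi(a)=\inf_{\lambda\geq1,\ \tau>0}\ \max_ka^\lambda_k(\tau).
\end{equation}

Any system $\dot z_k+G_k(d_kz)=0$ with nondecreasing $G_k$ has a comparison principle. Namely, an upper semicontinuous viscosity subsolution $z$ stays below a $C^1$ supersolution $b$ if it starts below it, as one sees by maximizing $z_k-b_k-\sigma/(T-\tau)$. In particular (\ref{ode}) has global solutions, $\max_ka^\lambda_k$ is nonincreasing, and $\min_ka^\lambda_k$ is nondecreasing. The map $\Phi$ is monotone and commutes with the addition of constants. So it is $1$-Lipschitz, and $\min_ka_k\leq\Phi(a)\leq\max_ka_k$.

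\begin{prop}\label{flow}
Assume (\ref{steady}) and that the system is irreducible. Then
\begin{equation}\label{decay}
\osc a^\lambda(\tau)\leq C(e^{-c\tau}\osc a+\lambda^{-1}).
\end{equation}
Under (\ref{below}), $\Phi(a)=\min_ka_k$. If $H_k=\widetilde H_k(p,r,y,\omega)+\sum_jc_{kj}(y,\omega)s_j$, then $\Phi(a)$ is the common limit of the components of the solution of (\ref{linode}).
\end{prop}

\begin{proof}
If $(k,j)$ is an edge, then $h_k(te_j)\to\infty$ as $t\to\infty$. So $h_k$ has an affine minorant whose slope is nonnegative and has positive $j$-th entry. Averaging these minorants gives $G^\lambda_k(s)\geq\sum_jq_{kj}s_j-C/\lambda$, with $q_{kj}\geq0$, and $q_{kj}>0$ on the edges.

Let $Q$ be the Markov generator with these rates. By comparison, $a^\lambda(\tau+1)\leq e^Qa^\lambda(\tau)+C\lambda^{-1}\hat1$. By irreducibility, all entries of the stochastic matrix $e^Q$ exceed some $\theta>0$. Since the minimum is nondecreasing,
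\[
\osc a^\lambda(\tau+1)\leq(1-\theta)\osc a^\lambda(\tau)+C/\lambda,
\]
which gives (\ref{decay}).

Under (\ref{below}) we have $\dot a^\lambda_k\leq C/\lambda$, so $\min_ka^\lambda_k(\tau)\leq\min_ka_k+C\tau/\lambda$. Use (\ref{decay}), and let $\lambda\to\infty$ and then $\tau\to\infty$. In the linear case, $G^\lambda_k$ is within $C/\lambda$ of the nonlinearity in (\ref{linode}). Hence $a^\lambda$ decreases to the solution of (\ref{linode}) as $\lambda\to\infty$, and the claim follows from (\ref{decay}).
\end{proof}

For $t>0$ define
\[
u^*(x,t)=\limsup_{\ep\to0,\ (x',t')\to(x,t)}\max_ku^\ep_k(x',t'),\qquad u_*(x,t)=\liminf_{\ep\to0,\ (x',t')\to(x,t)}\min_ku^\ep_k(x',t').
\]

\begin{prop}\label{layer}
Assume (\ref{steady}) and that the system is irreducible. There is a set $\Omega_1$ of full probability such that, for $\omega\in\Omega_1$, $u_0\in\BUC(\R^n;\R^m)$ and $x_0\in\R^n$, both $u^*(x,t)$ and $u_*(x,t)$ tend to $\Phi(u_0(x_0))$ as $(x,t)\to(x_0,0)$.
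\end{prop}

\begin{proof}
By ergodicity and continuity, almost surely
\begin{equation}\label{sup}
\sup_yH_k(0,0,s,y,\omega)=h_k(s)\quad\text{for all }s\text{ and }k.
\end{equation}
Regard $\mathcal H(\omega)=(H_k(0,0,\cdot,\cdot,\omega))_k$ as a random element of $C(\R^{m-1}\times\R^n)^m$ with the topology of locally uniform convergence. This space is separable and metrizable. So we can fix $\omega_0$ satisfying (\ref{sup}) such that $\mathcal H(\omega_0)$ lies in the support of the law of $\mathcal H$. Each event $\{\dist(\mathcal H,\mathcal H(\omega_0))<1/i\}$ has positive probability. Let $\Omega_1$ be the set on which (\ref{sup}) holds and Proposition \ref{ergodic}(a) holds for all these events.

Fix $\omega\in\Omega_1$ and $x_0$, and put $a=u_0(x_0)$. Given $\delta>0$, choose a smooth bounded $\psi$, with bounded derivatives, such that $\psi(x_0)=\delta$ and $\abs{u_0-a}\leq\psi$.

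\emph{Step 1: the lower bound.} Suppose first that the second alternative in (\ref{rlip}) holds. Let $\lambda=2/\ep$ and
\[
b_k(x,t)=a^\lambda_k(t/\ep)-\psi(x)-C_\psi t.
\]
Write $s=d_ka^\lambda(t/\ep)$. By (\ref{mono}), (\ref{rlip}), convexity and (\ref{sup}),
\[
H_k(-D\psi,b,\tfrac s\ep,\tfrac x\ep)\leq\tfrac12H_k(-2D\psi,0,0,\tfrac x\ep)+\tfrac12h_k(\lambda s)+C\leq\ep^{-1}G^\lambda_k(s)+C,
\]
where $C$ depends on $\psi$ but not on $C_\psi$ or $\ep$. So $b$ is a subsolution of (\ref{col}) for a suitable $C_\psi$, and $u^\ep\geq b$. Since $\max_ka^\lambda_k\geq\Phi(a)$, (\ref{decay}) gives
\begin{equation}\label{layerlow}
u_*(x,t)\geq\Phi(a)-\psi(x)-C_\psi t.
\end{equation}
Under (\ref{full}) we have $\Phi(a)=\min_ka_k$. The right side of (\ref{layerlow}), taken in every component, is then itself a subsolution below $u_0$, and (\ref{layerlow}) holds again.

\emph{Step 2: blow-up.} By the choice of $\Omega_1$ and a diagonal argument, there are points $y_\ep$ with $\ep y_\ep\to x_0$ and $\mathcal H(\tau_{y_\ep}\omega)\to\mathcal H(\omega_0)$. The function $z^\ep(y,\tau)=u^\ep(\ep y_\ep+\ep y,\ep\tau)$ solves
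\begin{equation}\label{blow}
z^\ep_{k,\tau}-\tr(A_k(y_\ep+y)D^2z^\ep_k)+\ep H_k\big(\tfrac{Dz^\ep_k}\ep,z^\ep,\tfrac{d_kz^\ep}\ep,y_\ep+y\big)=0.
\end{equation}
By (\ref{bound}), $\abs{z^\ep}\leq B$ for $\tau\leq1/\ep$, with $B$ independent of $x_0$. Let $z$ be the upper half-relaxed limit of the $z^\ep$. By (\ref{lower}), the functions $a_k+\psi(x)+(C_\psi+\ep^{-1}\Lambda\osc a)t$ form a supersolution of (\ref{col}). Since $\delta$ is arbitrary, $z_k(y,\tau)\leq a_k+C\tau$.

Again by (\ref{lower}),
\[
z^\ep_{k,\tau}-\tr(A_kD^2z^\ep_k)+\ep\,\Theta(\abs{Dz^\ep_k}/\ep)\leq C.
\]
As $\Theta$ is superlinear, any smooth function touching $z_k$ from above at a positive time has vanishing spatial gradient there. Hence $z_k(y,\tau)=z_k(\tau)$ for $\tau>0$. Setting $z(0)=a$, we obtain an upper semicontinuous function on $[0,\infty)$.

\emph{Step 3: the limiting inequality.} We claim that there is $\tau_1>0$ with
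\begin{equation}\label{tau1}
\max_kz_k(\tau_1)<\Phi(a)+\delta.
\end{equation}
Let $z_k-\phi$ have a strict local maximum at $\tau_0>0$, and let $s=d_kz(\tau_0)$. Fix any $y_1$. Along a sequence $\ep\to0$, the function $z^\ep_k-\phi(\tau)-\abs{y-y_1}^4$ has local maxima at points $(y^\ep,\tau^\ep)\to(y_1,\tau_0)$, at which $z^\ep_k\to z_k(\tau_0)$. At these points the spatial gradient $p^\ep$ and the Hessian of the test function tend to zero, and $d_kz^\ep\geq s^\ep$ for some $s^\ep\to s$.

Assume the second alternative in (\ref{rlip}). Then, with $y=y_\ep+y^\ep$,
\[
\phi'(\tau_0)+\ep H_k(p^\ep/\ep,0,s^\ep/\ep,y)\leq o(1).
\]
For fixed $\lambda$ and $\ep\leq1/\lambda$, convexity gives
\[
\ep H_k(p^\ep/\ep,0,s^\ep/\ep,y)\geq\frac{H_k(\lambda p^\ep,0,\lambda s^\ep,y)-H_k(0,0,0,y)}\lambda-C\ep.
\]
In the limit, $\phi'(\tau_0)+\lambda^{-1}\big(H_k(0,0,\lambda s,y_1,\omega_0)-h_k(0)\big)\leq0$. Taking the supremum over $y_1$ and using (\ref{sup}) for $\omega_0$, we find that $z$ is a subsolution of (\ref{ode}). Thus $z\leq a^\lambda$ for every $\lambda$, and (\ref{tau1}) follows from (\ref{Phi}).

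Under (\ref{full}), the same test function gives $\dot z_k+c\max_j(z_k-z_j)_+\leq0$. Hence $z_k(\tau)\leq\min_ja_j+e^{-c\tau}\osc a$, which also yields (\ref{tau1}).

\emph{Step 4: return to the macroscopic scale.} Fix $N\geq1$. By (\ref{tau1}), $z^\ep_k(\cdot,\tau_1)\leq\Phi(a)+\delta$ on $\oB_N$ for all $k$ and all small $\ep$. The function $E(y,\tau)=\exp(\kappa(\jp y-N-\tau/4))$ satisfies
\[
E_\tau-\tr(A_kD^2E)+\abs{DE}\geq\kappa E\Big(\frac{\abs y-C}{\jp y}-\frac14-C\kappa\Big).
\]
Fix $\kappa$ with $C\kappa\leq\frac14$. The right side is then nonnegative outside a fixed ball, and is everywhere at least $-C_1e^{-\kappa(N+\tau/4)}$. So
\[
\beta=E+4C_1\kappa^{-1}e^{-\kappa N}(1-e^{-\kappa\tau/4})
\]
satisfies $\beta_\tau-\tr(A_kD^2\beta)+\abs{D\beta}\geq0$. By (\ref{lower}), $\ep H_k(p/\ep,r,s,y)\geq\abs p-C_2\ep$ whenever $s\geq0$ and $\abs r\leq B$. Therefore
\[
z^\ep_k(y,\tau)\leq\Phi(a)+\delta+2B\beta(y,\tau-\tau_1)+2C_2\ep\tau\quad\text{for }\tau_1\leq\tau\leq1/\ep.
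\]
Indeed, this holds at $\tau_1$, and the right side tends to infinity with $\abs y$. At a positive maximum of the difference over $(k,y,\tau)$ we would have $d_kz^\ep\geq0$, contradicting (\ref{blow}).

If $\abs{x-x_0}<t/4$, then $E(x/\ep-y_\ep,t/\ep-\tau_1)\to0$, locally uniformly in $(x,t)$. Let $\ep\to0$, then $N\to\infty$, then $\delta\to0$. We obtain
\[
u^*(x_0,t)\leq\Phi(u_0(x_0))+2C_2t\quad\text{for }0<t<1,
\]
with $C_2$ independent of $x_0$. Since $\Phi(u_0)$ is continuous, this and (\ref{layerlow}) prove the proposition.
\end{proof}

\section{The Proof of Homogenization and Collapse}

Let $\Omega_2\subset\Omega_1$ be a set of full probability with two further properties. First, admissible functions exist for all rational $(p,r,\mu)$ with $\mu>\oH(p,r)$. Second, (\ref{coneosc}) and the conclusion of Proposition \ref{upper} hold for all rational $(q,r)$ and all sufficiently large integers $K$.

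\begin{prop}\label{relaxed}
Assume (\ref{steady}) and (\ref{irr}). For $\omega\in\Omega_2$, the function $u_*$ is a supersolution and $u^*$ is a subsolution of $u_t+\oH(Du,u)=0$ on $\R^n\times(0,\infty)$.
\end{prop}

\begin{proof}
In both parts $\phi$ is a smooth function touching at $(x_0,t_0)$, and we write $p_0=D\phi(x_0,t_0)$ and $r_0=\phi(x_0,t_0)$.

\emph{The supersolution property.} Let $u_*-\phi$ have a strict local minimum, equal to zero, at $(x_0,t_0)$. Suppose that $\phi_t(x_0,t_0)+\oH(p_0,r_0)=-3\delta<0$. Let $\eta\in(0,1)$. By Proposition \ref{continuity} there are rational $p,r,\mu$ with
\[
\abs{p-p_0}<\eta,\qquad r>r_0,\qquad\oH(p,r)<\mu<\oH(p_0,r_0)+\delta.
\]
Let $w$ be admissible for $(p,r,\mu)$. By (\ref{mono}), $F^{r_0}_k[w]\leq\mu$. The functions
\[
\phi^\ep_k(x,t)=\phi(x,t)+(1-\eta)\big(\ep w_k(x/\ep)-p\cdot x\big)
\]
converge to $\phi$ locally uniformly. We have $d_k\phi^\ep/\ep=(1-\eta)d_kw$ and, at the level of test functions, $D\phi^\ep_k=(1-\eta)Dw_k+\eta\xi$ with $\xi=p+(D\phi-p)/\eta$. On a small cylinder $Q$ centered at $(x_0,t_0)$ we have $\abs\xi\leq\abs{p_0}+3$. Convexity then gives, on $Q$,
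\[
\phi^\ep_{k,t}-\ep\tr(A_kD^2\phi^\ep_k)+H_k(D\phi^\ep_k,\hat r_0,\tfrac{d_k\phi^\ep}\ep,\tfrac x\ep)\leq\phi_t+\mu+C\eta+C\ep,
\]
with $C$ independent of $\eta$. Fix $\eta$ with $C\eta<\delta$.

Replacing $\hat r_0$ by $\phi^\ep+\hat\sigma$ changes the Hamiltonian by at most a multiple of $\abs{\phi^\ep+\hat\sigma-\hat r_0}$, uniformly in $\ep$. This follows from (\ref{rlip}), and from the boundedness of $d_kw$ under (\ref{full}). After shrinking $Q$, the function $\phi^\ep+\hat\sigma$ is therefore a subsolution of (\ref{col}) on $Q$ for all small $\sigma>0$ and $\ep$. As the minimum is strict, we can fix such a $\sigma$ with $\phi^\ep+\hat\sigma\leq u^\ep$ on the parabolic boundary of $Q$ for all small $\ep$. Comparison gives $u_*(x_0,t_0)\geq r_0+\sigma$, a contradiction.

\emph{The subsolution property.} Let $u^*-\phi$ have a local maximum, equal to zero, at $(x_0,t_0)$. Along a sequence $\ep\to0$ there are $(x_\ep,t_\ep)\to(x_0,t_0)$ with $\max_ku^\ep_k(x_\ep,t_\ep)\to r_0$. Fix $\delta>0$, a rational $q$ and a rational $r<r_0$. Let $U$ solve (\ref{cone}) for this $r$ and a large integer $K\geq\abs{p_0}+2$.

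For small $h>0$ put $y_\ep=x_\ep-hq$, $t'=t-t_\ep+h$ and $\phi_h=\phi(x_0-hq,t_0-h)$. On $Q_\ep=B_{Nh}(y_\ep)\times(t_\ep-h,t_\ep]$ define
\[
b_k(x,t)=\phi_h+\delta h+\delta t'+\ep U_k\Big(\frac x\ep,\frac{t'}\ep;\frac{y_\ep}\ep\Big).
\]
Let $C_0=\abs{\phi_t(x_0,t_0)}+1$ and fix $N>C_K+C_0+\abs q$. For $h$ small we have on $\overline Q_\ep$, as $\ep\to0$,
\[
u^\ep_k\leq\phi_h+(K-1)\abs{x-y_\ep}+C_0t'+o(1),\qquad b_k\geq\phi_h+\delta h+K\abs{x-y_\ep}-C_Kt'.
\]
So $u^\ep\leq b$ on the parabolic boundary for small $\ep$.

By (\ref{conebound}), $\abs{b-\hat r_0}\leq Ch$ on $Q_\ep$ for $\ep\leq h$. By (\ref{rlip}) and (\ref{mono}), and by the boundedness of $d_kU$ under (\ref{full}),
\[
H_k(\cdot,b,d_kU,\cdot)\geq H_k(\cdot,\hat r,d_kU,\cdot)-Ch.
\]
Hence $b$ is a supersolution of (\ref{col}) on $Q_\ep$ once $Ch\leq\delta$, and then $u^\ep\leq b$ there. Evaluate at $(x_\ep,t_\ep)$ and apply Proposition \ref{upper} with $T=h/\ep$. This gives
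\[
\phi(x_0,t_0)\leq\phi(x_0-hq,t_0-h)+2\delta h+h\oL(q,r).
\]
Divide by $h$, let $h\to0$ and then $\delta\to0$. We get $\phi_t(x_0,t_0)+p_0\cdot q-\oL(q,r)\leq0$. Taking the supremum over rational $q$ gives $\phi_t(x_0,t_0)+\oH(p_0,r)\leq0$. Finally let $r\uparrow r_0$.
\end{proof}

We can now prove the main result.

\begin{prop}\label{main}
Assume (\ref{steady}), that the system is irreducible, and that at least one of the following holds:
\begin{enumerate}
\item[(i)] the lower bound (\ref{below});
\item[(ii)] $\Theta(t)=ct^\gamma$ with $\gamma>1$, and $\E\rho(0)^{n/(\gamma-1)}<\infty$ for some $\ell$;
\item[(iii)] the growth condition (\ref{growth}) for some $\ell$.
\end{enumerate}
Let $\oH$ and $\Phi$ be given by (\ref{defH}) and (\ref{Phi}). Then there is a set of full probability on which, for every $u_0\in\BUC(\R^n;\R^m)$ and every $k$, the solution of (\ref{col}) satisfies
\[
u^\ep_k\to\overline u\quad\text{locally uniformly on }\R^n\times(0,\infty).
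\]
Here $\overline u$ is the unique solution of (\ref{eff}) that is bounded on bounded time intervals. In case (i), $\Phi(u_0)=\min_ku_{k,0}$.
\end{prop}

\begin{proof}
By Proposition \ref{radius}, (\ref{irr}) holds in each case. Let $\omega\in\Omega_2$, and extend $u^*$ and $u_*$ to $t=0$ by the uniformly continuous function $\Phi(u_0)$. By Propositions \ref{layer} and \ref{relaxed} they are an upper semicontinuous subsolution and a lower semicontinuous supersolution of (\ref{eff}). They are bounded on bounded time intervals, by (\ref{bound}).

Since $\oH$ is continuous and nondecreasing in $r$, the proof of Proposition \ref{comparison} applies to (\ref{eff}). It gives uniqueness, and $u^*\leq u_*$. Thus $u^*=u_*=\overline u$, which is the asserted convergence. The last statement is contained in Proposition \ref{flow}.
\end{proof}

\section{The Optimality of the Assumptions}

We first show that, under (\ref{below}), irreducibility is necessary for collapse.

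\begin{prop}\label{necessary}
Assume (\ref{steady}) and (\ref{below}). If the system is not irreducible, there is a constant datum $u_0$ such that, almost surely, $\osc u^\ep(x,t)\geq1-Ct$ for all $x,t$ and $\ep$.
\end{prop}

\begin{proof}
There is a nonempty proper set $I$ of indices with no edge leaving it. Let $u_{k,0}=1$ for $k\in I$, and $u_{k,0}=0$ otherwise. If $k\in I$, then $H_k$ does not depend on the nonzero entries of $d_ku_0$. If $k\notin I$, then $d_ku_0\leq0$. So $u_0-Ct\hat1$ is a subsolution, with $C$ independent of $\ep$. By (\ref{below}), $u_0+Ct\hat1$ is a supersolution. The claim follows by comparison.
\end{proof}

Without (\ref{below}), irreducibility is not sufficient. For $\kappa\in\{0,1\}$ consider the system
\begin{equation}\label{example}
\left\{\begin{array}{l}
u^\ep_{1,t}+\abs{Du^\ep_1}^\gamma+V(\frac x\ep)+\frac1\ep c_1(\frac x\ep)(u^\ep_1-u^\ep_2)=0,\\[3pt]
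u^\ep_{2,t}+\abs{Du^\ep_2}^\gamma+\big(\kappa+\frac1\ep c_2(\frac x\ep)\big)(u^\ep_2-u^\ep_1)=0,
\end{array}\right.\qquad u^\ep(\cdot,0)=0.
\end{equation}

\begin{prop}\label{sharp}
Let $n\geq1$ and $\gamma>1$. There are stationary ergodic, uniformly Lipschitz functions $V,c_1,c_2$, with values in $[0,1]$, such that (\ref{example}) satisfies (\ref{steady}) with $\Theta(t)=t^\gamma$, is irreducible, and has, for $\ell=2$,
\begin{equation}\label{tail}
\PP(\rho(0)>R)\leq CR^{-n/(\gamma-1)}.
\end{equation}
Moreover, there are deterministic sequences $\ep_j,\ep_j'\to0$ and a time $t_1$ such that, almost surely:
\begin{enumerate}
\item[(a)] If $\kappa=0$, then $\sup_{\abs x\leq\sqrt n}(u^{\ep_j}_2-u^{\ep_j}_1)(x,1)\geq1-e^{-1}$ for all large $j$.
\item[(b)] If $\kappa=1$, then $u^{\ep_j'}\to0$ locally uniformly, while both components of $u^{\ep_j}$ are at most $-\frac18$ on $B_1\times[t_1,\infty)$ for all large $j$.
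\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the medium.} For $j\geq j_0$, with $j_0$ large, let $T_j=e^{j^2}$ and $R_j=\gamma'T_j^{1/\gamma'}$. Then $R_{j+1}\geq2R_j\geq4$ and
\begin{equation}\label{fraction}
(R_j/T_j)^n=CR_j^{-n/(\gamma-1)}.
\end{equation}
Let $\Omega=\prod_{j\geq j_0}\R^n/T_j\mathbb Z^n$ with its Haar measure, and let $(\tau_y\omega)_j=\omega_j-y$. Since $e$ is transcendental, the numbers $1/T_j$ are rationally independent. Hence no nontrivial character is invariant, and the action is ergodic. Put $Z_j=\omega_j+T_j\mathbb Z^n$ and
\[
g_j(y)=\min\{R_j,(R_j+1-\dist(y,Z_j))_+\},\qquad g=\sup_jg_j,\qquad W=(g/\gamma')^{\gamma'}.
\]
By (\ref{fraction}) and the Borel-Cantelli lemma, almost surely only finitely many $g_j$ are nonzero on each bounded set. We restrict $\Omega$ to this invariant event, on which $g$ is $1$-Lipschitz. Let $P$ be the set of those $z\in Z_j$, $j\geq j_0$, for which $g=R_j$ on $B_1(z)$. Define
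\[
V=(1-\dist(\cdot,P))_+,\qquad c_1=1-V+\frac V{\max(W,1)},\qquad c_2=\min\{1,\dist(\cdot,\{g>0\})\}.
\]
These functions are stationary and uniformly Lipschitz, and (\ref{steady}) holds.

\emph{Step 2: the tail of $\rho$.} Outside the balls $B_{R_j+2}(z)$, $z\in Z_j$, we have $c_1=c_2=1$. So $\rho(0)>R\geq1$ implies that these balls cover $B_R$. Within $B_R$, those with $R_j\leq\delta R$ cover a volume at most
\[
C\sum_{R_j\leq\delta R}(1+R/T_j)^nR_j^n\leq CR^n\Big(\delta^n+\sum_{j\geq j_0}(R_j/T_j)^n\Big).
\]
This is less than $\abs{B_R}$ if $\delta$ is small and $j_0$ is large. Hence a ball with $R_j>\delta R$ must meet $B_R$. That event has probability at most $C\sum_{R_j>\delta R}(R_j/T_j)^n$, and (\ref{tail}) follows from (\ref{fraction}). In particular the system is irreducible.

\emph{Step 3: a subsolution.} Comparison gives $-t\leq u^\ep_k\leq0$. We check that $w=(-W,0)$ satisfies
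\begin{equation}\label{exsub}
\abs{Dw_1}^\gamma+V+c_1(w_1-w_2)\leq0,\qquad\abs{Dw_2}^\gamma+c_2(w_2-w_1)\leq0.
\end{equation}
Where $V>0$, the function $W$ is locally constant and at least $1$, so $V-c_1W=-(1-V)W\leq0$. Where $V=0$ we have $c_1=1$ and $\abs{DW}^\gamma\leq(g/\gamma')^{(\gamma'-1)\gamma}=W$. Finally $c_2W=0$ everywhere.

\emph{Step 4: the scales $\ep_j=1/T_j$.} Let $z_j$ be the point of $Z_j$ nearest to the origin. If $z_j\notin P$, then $z_j$ is within $R_i+2$ of $Z_i$ for some $i>j$. By independence, this has probability at most $C\sum_{i>j}(R_i/T_i)^n$, which is summable in $j$. So almost surely $z_j\in P$ for large $j$. Then $V(z_j)=1$, $c_1(z_j)=\ep_j$ and $c_2(z_j)=0$.

The point $x_j=\ep_jz_j$ satisfies $\abs{x_j}\leq\sqrt n$. Drop the nonnegative gradient terms in (\ref{example}) and penalize $\abs{x-x_j}^2$. We see that $b(t)=u^{\ep_j}(x_j,t)$ is a viscosity subsolution of
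\[
\dot b_1+1+b_1-b_2=0,\qquad\dot b_2+\kappa(b_2-b_1)=0,\qquad b(0)=0.
\]

If $\kappa=0$, it follows that $b_1(1)\leq e^{-1}-1$. By (\ref{exsub}), the functions $\max\{\ep w_k(x/\ep),-t\}$ form a subsolution of (\ref{example}), and so $u^\ep_2\equiv0$. This proves (a).

If $\kappa=1$, solving the linear system gives $\max_kb_k(t)\leq\frac14-\frac t2$. The function $v=\max_ku^{\ep_j}_k$ satisfies $v_t+\abs{Dv}^\gamma\leq0$. For $t>1$ the Hopf-Lax inequality therefore gives
\[
v(x,t)\leq v(x_j,1)+C\frac{\abs{x-x_j}^{\gamma'}}{(t-1)^{\gamma'-1}}\leq-\frac14+C\frac{(\abs x+\sqrt n)^{\gamma'}}{(t-1)^{\gamma'-1}}.
\]
This is the second assertion in (b).

\emph{Step 5: the scales $\ep'_j=e^{-j}/T_j$.} The probability that some $g_i$ with $i>j$ is nonzero on $B_{j/\ep'_j}$ is at most $C\sum_{i>j}\big((R_i+je^jT_j)/T_i\big)^n$. This is summable in $j$. So, almost surely, $\ep'_jW(x/\ep'_j)\leq e^{-j}$ on $B_j$ for large $j$.

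Fix $\eta\in(0,1)$ and $T>0$, and let $\ep=\ep'_j$. By (\ref{exsub}) and convexity, the functions
\[
(1-\eta)\ep w_k(x/\ep)-\eta\jp x-3\eta t
\]
form a subsolution of (\ref{example}) on $B_j\times(0,T)$ once $e^{-j}\leq\eta$. Indeed, convexity produces an error of at most $2\eta$, and the term with $\kappa$ is at most $e^{-j}$. If also $\eta j\geq T$, these functions lie below $u^\ep$ on the parabolic boundary. Hence
\[
0\geq u^\ep_k\geq-e^{-j}-\eta\jp x-3\eta t\quad\text{on }B_j\times[0,T).
\]
Letting $j\to\infty$ and then $\eta\to0$ completes the proof of (b).
\end{proof}

Proposition \ref{sharp} shows that no lower moment can replace (\ref{moment}). It does not say that (\ref{moment}) is necessary for each individual system. For Hamiltonians independent of $r$, part (a) rules out locally uniform collapse; we do not determine whether convergence in a weaker topology then holds under a weaker condition.

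\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and P.~E. Souganidis, Stochastic homogenization of Hamilton-Jacobi and degenerate Bellman equations in unbounded environments, \emph{J. Math. Pures Appl.} 97 (2012), 460--504.

\bibitem{AS1} S.~N. Armstrong and P.~E. Souganidis, Concentration phenomena for neutronic multigroup diffusion in random environments, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 419--439.

\bibitem{AT} S.~N. Armstrong and H.~V. Tran, Stochastic homogenization of viscous Hamilton-Jacobi equations and applications, \emph{Anal. PDE} 7 (2014), 1969--2007.

\bibitem{B} M.~E. Becker, Multiparameter groups of measure-preserving transformations: a simple proof of Wiener's ergodic theorem, \emph{Ann. Probab.} 9 (1981), 504--509.

\bibitem{CLL} F.~Camilli, O.~Ley and P.~Loreti, Homogenization of monotone systems of Hamilton-Jacobi equations, \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 58--76.

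\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DH} M.~Damron and J.~Hanson, Busemann functions and infinite geodesics in two-dimensional first-passage percolation, \emph{Comm. Math. Phys.} 325 (2014), 917--963.

\bibitem{Ev} L.~C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{F} B.~J. Fehrman, Stochastic homogenization of monotone systems of viscous Hamilton-Jacobi equations with convex nonlinearities, \emph{SIAM J. Math. Anal.} 45 (2013), 2441--2476; arXiv:1205.1581.

\bibitem{IK} H.~Ishii and S.~Koike, Viscosity solutions for monotone systems of second-order elliptic PDEs, \emph{Comm. Partial Differential Equations} 16 (1991), 1095--1128.

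\bibitem{JZ} W.~Jing and Q.~Zhang, Stochastic homogenization of non-local Hamilton-Jacobi-Bellman equations, arXiv:2608.06814.

\bibitem{Ki} J.~F.~C. Kingman, The ergodic theory of subadditive stochastic processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{KRV} E.~Kosygina, F.~Rezakhanlou and S.~R.~S. Varadhan, Stochastic homogenization of Hamilton-Jacobi-Bellman equations, \emph{Comm. Pure Appl. Math.} 59 (2006), 1489--1521.

\bibitem{LN} O.~Ley and V.~D. Nguyen, Gradient bounds for nonlinear degenerate parabolic equations and application to large time behavior of systems, \emph{Nonlinear Anal.} 130 (2016), 76--101.

\bibitem{Li} T.~M. Liggett, An improved subadditive ergodic theorem, \emph{Ann. Probab.} 13 (1985), 1279--1285.

\bibitem{LS1} P.-L. Lions and P.~E. Souganidis, Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media, \emph{Comm. Partial Differential Equations} 30 (2005), 335--375.

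\bibitem{LS2} P.-L. Lions and P.~E. Souganidis, Stochastic homogenization of Hamilton-Jacobi and ``viscous''-Hamilton-Jacobi equations with convex nonlinearities---revisited, \emph{Commun. Math. Sci.} 8 (2010), 627--637.

\bibitem{MN} H.~Mitake and P.~Ni, Rate of convergence for homogenization of nonlinear weakly coupled Hamilton-Jacobi systems, arXiv:2412.06428.

\bibitem{MT} H.~Mitake and H.~V. Tran, Homogenization of weakly coupled systems of Hamilton-Jacobi equations with fast switching rates, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 733--769.

\bibitem{RT} F.~Rezakhanlou and J.~E. Tarver, Homogenization for stochastic Hamilton-Jacobi equations, \emph{Arch. Ration. Mech. Anal.} 151 (2000), 277--309.

\bibitem{S} P.~E. Souganidis, Stochastic homogenization of Hamilton-Jacobi equations and some applications, \emph{Asymptot. Anal.} 20 (1999), 1--11.

\end{thebibliography}

\end{document}
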